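# Percolation on a rough planet proceeds entirely by jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flooding of the Earth's relief has been described as a percolation transition, first as a continuous one and later, on numerical grounds, as a discontinuous one. Here I determine the nature of this transition rigorously for Gaussian reliefs on the sphere. For a fractional Brownian planet with any Hurst exponent $0<H<1$, the area of the largest island changes only by jumps, and jumps occur in every interval of altitudes. For general regular power spectra, this happens almost surely if and only if an explicit series diverges. I also obtain the order parameter exactly at both ends of the roughness range. In terms of the land fraction $p$, it converges to $\max(2p-1,0)$ as $H\to0$ and to $p$ as $H\to1$.

---

How continents assemble as the sea is lowered is a basic question about the shape of a planet. Saberi [1] posed it as a percolation problem and found that the largest landmass on Earth changes sharply near the present sea level. He interpreted this as a continuous transition, and regarded the two jumps that he found for the Moon as atypical of percolation. Fan, Meng and Saberi [2] later gave finite-size evidence that the terrestrial transition is discontinuous. From simulations they suggested that the same holds for fractional Brownian motion (fBm) surfaces with any $H>0$. Here I prove this and show that much more is true: the order parameter has no continuous part at all. I then identify exactly which regular spectra behave in this way. For comparison, I solve the two limiting cases in which the jumps disappear.

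The fBm model goes back to Mandelbrot [3], and the $k^{-2}$ spectrum of terrestrial transects corresponds to $H=1/2$. Percolation on such surfaces has mostly been studied by simulation and scaling arguments. The threshold varies from sample to sample [4,5], simulated order parameters show several jumps [5], and Olami and Zeitak argued that the islands are critical at every height [6]. Staircases with infinitely many jumps are known in specially designed random graph processes [7]. At $H=0$, for the Gaussian free field, Cao and Santachiara [8] derived the connectivity of clusters from the statistics of nested contour lines, and Lupu and Werner [9] obtained exact Brownian formulas on metric graphs. These two works anticipate the Brownian picture behind Theorem 2 below. They rest on a loop representation or a Markov property of the free field, and neither is used here.

I take the relief $h$ to be a centered Gaussian field on the unit sphere with covariance $\sum_{\ell\ge1}(2\ell+1)S_\ell P_\ell(\cos\theta)$. The area measure $\sigma$ has total mass 1. The islands at sea level $t$ are the connected components of $\{h>t\}$. Their total area is $p(t)$, and the order parameter $M(t)$ is the area of the largest one. The function $M$ decreases from 1 to 0. It is called a *pure jump function* if its jumps add up to 1.

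Write $h=\sum_{k\ge0}h_k$, where the octave $h_k$ contains the harmonics with $2^k\le\ell<2^{k+1}$. The octaves are independent. Put

$$
a_k=\frac12\sum_{2^k\le\ell<2^{k+1}}\ell(\ell+1)(2\ell+1)S_\ell,\qquad V_k=\sum_{j\le k}a_j,\qquad \rho_k=\frac{a_k}{V_k}.
$$

Thus $a_k$ is the variance of each component of $\nabla h_k$. I call the spectrum *regular* if all $S_\ell$ are positive and, for some $A\ge1$ and $0<\alpha<1$,

$$
\frac{\ell'^4S_{\ell'}}{\ell^4S_\ell}\le A\max\Big(\frac{\ell}{\ell'},\frac{\ell'}{\ell}\Big)^{2-2\alpha}\ \text{ for all }\ell,\ell',\qquad \rho_j\le A\rho_k\ \text{ for all } j\ge k. \tag{1}
$$

Every spectrum $S_\ell\asymp\ell^{-2-2H}(\ln2\ell)^{-\gamma}$ with $0<H<2$ and real $\gamma$ is regular. Here $\asymp$ means equality up to bounded factors.

The *fBm planet* is the field with $\mathbb E(h(x)-h(y))^2=|x-y|^{2H}$, where $0<H<1$ and the distance is chordal. The Legendre expansion of $(1-\cos\theta)^H$ gives, in terms of rising factorials,

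$$
S_\ell=2^{2H-1}H\,\frac{(1-H)_{\ell-1}}{(1+H)_{\ell+1}}\asymp\ell^{-2-2H}.
$$

**Theorem 1.** *For a regular spectrum, $M$ is almost surely a pure jump function if and only if*

$$
\sum_k\frac{\rho_k}{\ln(e/\rho_k)}=\infty. \tag{2}
$$

*In that case the jumps are almost surely dense in $[\min h,\max h]$.*

For $H<1$ one has $\rho_k\asymp1$, so every fBm planet satisfies (2). For $H>1$ the series converges. On the borderline $S_\ell\asymp\ell^{-4}(\ln2\ell)^{-\gamma}$, the ratio $\rho_k$ has order $1/k$ for $\gamma<1$, order $1/(k\ln k)$ for $\gamma=1$, and order $k^{-\gamma}$ for $\gamma>1$. So (2) holds exactly when $\gamma<1$. In particular, an infinite mean square slope is necessary but, as $\gamma=1$ shows, not sufficient.

A continuous, strictly increasing transformation of the heights only relabels the levels. The theorem therefore also covers Gaussian reliefs transformed to have a bimodal height distribution like the Earth's.

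The mechanism is geometric. Call a point $y$ *moated* if it is enclosed by arbitrarily small circles on which $h<h(y)$. When such a point emerges from the sea, it first belongs to an islet of its own, and it can join a continent only together with that islet.

**Lemma 1.** *If $h$ is continuous and almost every point is moated, then $M$ is a pure jump function with jumps dense in $[\min h,\max h]$.*

*Proof.* The range of a bounded monotone function has Lebesgue measure equal to its total variation minus the sum of its jumps. Hence such a function is pure jump exactly when its range is a null set.

Fix a point $x$, and let $m_x(y)$ be the supremum, over paths from $x$ to $y$, of the minimum of $h$ on the path. The island containing $x$ has area $F_x(t)=\sigma\{m_x>t\}$. If $y\ne x$ is moated, then $m_x(y)<h(y)$. Choose a closed disc around $y$ on which $h>m_x(y)$. Extending paths inside this disc shows that $m_x$ is constant on it.

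Countably many such discs cover the moated points other than $x$. So $m_x$ takes countably many values outside a null set, and $F_x$ is pure jump. Every nonzero value of $M$ is a value of $F_x$ for some $x$ in a fixed countable dense set. The range of $M$ is therefore null.

Finally, let $\min h<t<s<\max h$. The largest island at level $s$ lies in an island at level $t$. The latter is connected and has $h=t$ on its boundary, so it contains a nonempty open set on which $t<h<s$. Hence $M(t)>M(s)$, and $[t,s]$ contains a jump. ∎

To decide whether a fixed point $y$ is moated, I compare the relief with a plane at each scale. Below, $c$ and $C$ are positive constants that may change from line to line. Use normal coordinates $u\in\mathbb R^2$ centered at $y$, and write $\|\cdot\|_k$ for the supremum over $|u|\le2^{-k}$. Then

$$
h(u)-h(0)=W_k\cdot u+L_k(u)+U_k(u), \tag{3}
$$

where

$$
W_k=\sum_{j\le k}\nabla h_j(0),\quad L_k=\sum_{j\le k}\big[h_j(u)-h_j(0)-\nabla h_j(0)\cdot u\big],\quad U_k=\sum_{j>k}\big[h_j(u)-h_j(0)\big].
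$$

By isotropy and independence, the slopes $W_k$ have the joint law of a standard planar Brownian motion observed at the times $V_k$. Put $s_k=2^{-k}\sqrt{a_k}$.

**Lemma 2.** *For a regular spectrum, $h$ is almost surely continuous. For every $q\ge1$, the $L^q$ norms of $\|L_k\|_k$ and $\|U_k\|_k$ are at most $C_qs_k$. The same bounds hold if any octaves are omitted from the sums.*

*Proof.* Condition (1) gives

$$
a_j\le C\,4^{(1-\alpha)|j-k|}a_k. \tag{4}
$$

Isotropy and the restriction $\ell<2^{j+1}$ give $\mathbb E|\nabla^nh_j|^2\le C_n4^{nj}s_j^2$. By Sobolev's inequality and the equivalence of Gaussian moments, the supremum of $|\nabla^nh_j|$ over a disc of radius $2^{-j}$ has $L^q$ norm at most $C_{n,q}2^{nj}s_j$.

For $j\le k$, Taylor's formula bounds the contribution of $h_j$ by $C4^{j-k}s_j\le C2^{-\alpha(k-j)}s_k$. For $j>k$, cover the disc of radius $2^{-k}$ by $C4^{j-k}$ discs of radius $2^{-j}$. The contribution is then at most

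$$
C4^{(j-k)/q}s_j\le C2^{(2/q-\alpha)(j-k)}s_k .
$$

Both series converge if $q>2/\alpha$, and smaller $q$ follow from Jensen's inequality. The second bound also shows that $\sum h_j$ converges uniformly. ∎

A moat can thus form whenever the Brownian slope comes within $\sqrt{a_k}$ of zero. Condition (2) is what makes this happen infinitely often.

*Proof of Theorem 1, sufficiency.* Assume (2), so that $V_k\to\infty$. Let $\mathcal F_k$ be generated by $h_0,\dots,h_k$. For a large constant $b$, define

$$
E_k=\{|W_k|\le\sqrt{a_k},\ \ \|L_k\|_k\le bs_k\}\in\mathcal F_k .
$$

I first show that infinitely many $E_k$ occur. Fix $n$, and let $\mathbb P'$ and $\mathbb E'$ denote probability and expectation conditional on $\mathcal F_n$. For $k>n$ write $W_k=W_n+W'$ and $L_k=L_n+L'$. By (4), $\|L_n\|_k=O(4^{-k})=o(s_k)$. So there is an $\mathcal F_n$-measurable $k_0$ such that, for $k\ge k_0$,

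$$
V_k\ge2V_n,\qquad |W_n|\le\sqrt{V_k},\qquad \|L_n\|_k\le s_k .
$$

Gaussian regression gives $L'=QW'+L''$, where $Q$ is a deterministic linear map and $L''$ is independent of $W'$. By Jensen's inequality and Lemma 2, both $\mathbb E\|QW'\|_k$ and $\mathbb E\|L''\|_k$ are at most $Cs_k$. In particular, $Q$ has operator norm at most $Cs_k/\sqrt{V_k}$.

The condition $|W_k|\le\sqrt{a_k}$ confines $W'$ to a disc of area $\pi a_k$ inside $\{|W'|\le2\sqrt{V_k}\}$. On that disc the density of $W'$ is at least $c/V_k$, and $\|QW'\|_k\le Cs_k$. Apply Markov's inequality to $L''$ for the lower bound, and bound the Gaussian densities of $W'$ and $W_k-W_j$ by their maxima for the upper bounds. For $b$ large enough and $k_0\le j<k$, this gives

$$
c\rho_j\le\mathbb P'(E_j)\le C\rho_j,\qquad \mathbb P'(E_j\cap E_k)\le C\rho_j\frac{a_k}{V_k-V_j}. \tag{5}
$$

None of $b,c,C$ depends on $n$ or on the conditioning.

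Put $\lambda_k=\ln(e/\rho_k)$, and let

$$
N=\sum_{k=k_0}^m\frac{\mathbf 1_{E_k}}{\lambda_k},\qquad \Sigma=\sum_{k=k_0}^m\frac{\rho_k}{\lambda_k}.
$$

By (5), $\mathbb E'N\ge c\Sigma$ and

$$
\mathbb E'N^2\le C\Sigma+C\sum_{j=k_0}^m\frac{\rho_j}{\lambda_j}\sum_{k=j+1}^m\frac{a_k}{(V_k-V_j)\lambda_k}.
$$

In the inner sum, the terms with $V_k\ge2V_j$ total at most $2\Sigma$. For the other terms, if there are any, (1) gives $\lambda_k\ge c\lambda_j$. Comparison with $\int dx/x$, followed by (4), gives

$$
\sum_{k>j:\ V_k<2V_j}\frac{a_k}{V_k-V_j}\le1+\ln\frac{V_j}{a_{j+1}}\le C\lambda_j .
$$

Hence $\mathbb E'N^2\le C(\Sigma+\Sigma^2)$. Since $\Sigma\to\infty$ as $m\to\infty$, the Paley–Zygmund inequality shows that infinitely many $E_k$ occur with $\mathbb P'$-probability at least $c$. This holds for every $n$, so by Lévy's zero-one law infinitely many occur almost surely.

Next I use the octave $h_{k+1}$ to make a moat of radius $\theta=2^{-k-2}$. Recall that $P_\ell(\cos\theta)$ is a convex combination of the functions $\cos j\theta$, $|j|\le\ell$, in which $j^2$ has mean $\ell(\ell+1)/2$. In this octave $1/2\le\ell\theta<1$. Since $\cos x\le1-x^2/3$ for $|x|\le1$, it follows that $P_\ell(\cos\theta)\le1-1/24$.

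Let $Z$ be $h_{k+1}(0)$ divided by its standard deviation, which is at least $cs_k$. Regress $U_k$ on $Z$. When $Z>0$, this gives

$$
U_k\le-cs_kZ+\|U''\|_k\qquad\text{on the circle }|u|=\theta,
$$

where $U''$ is independent of $Z$ and $\mathbb E\|U''\|_k\le Cs_k$. Both $Z$ and $U''$ are independent of $\mathcal F_k$. By (3), on $E_k$ there is conditional probability at least $c$, given $\mathcal F_k$, that $h\le h(y)-s_k$ on the whole circle.

Let $G_m$ be the event that this happens for some $k\ge m$. Almost surely $\mathbb P(G_m\mid\mathcal F_k)\ge c$ for infinitely many $k$, so Lévy's law gives $\mathbb P(G_m)=1$. Thus $y$ is almost surely moated. By Fubini's theorem, almost surely almost every point is moated, and Lemma 1 applies. ∎

The converse uses Spitzer's test [10]. If $g>0$ is nonincreasing, tends to zero, and satisfies $\int^\infty dt/(t|\ln g(t)|)<\infty$, then a planar Brownian motion almost surely has modulus greater than $\sqrt t\,g(t)$ for all large $t$.

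*Proof of Theorem 1, necessity.* Suppose that the series in (2) converges, and put $\varepsilon_k=2^k(\|L_k\|_k+\|U_k\|_k)$. I claim that

$$
\varepsilon_k/|W_k|\to0\quad\text{almost surely}. \tag{6}
$$

If $V_k$ is bounded, then $W_k$ has a nonzero limit and $\sum\mathbb E\varepsilon_k^2\le C\sum a_k<\infty$, which gives (6).

Now let $V_k\to\infty$. Convergence of the series implies $\sum\rho_k^2<\infty$. Lemma 2 with $q=16$ gives $\mathbb P(\varepsilon_k>\sqrt{a_k}\,\rho_k^{-1/8})\le C\rho_k^2$. Hence eventually $\varepsilon_k\le\sqrt{V_k}\,\rho_k^{3/8}$. Define $g(t)=\sup_{j\ge k}\rho_j^{1/4}$ for $V_k\le t<V_{k+1}$. By (1) and (4), this interval contributes at most $C\rho_k/\lambda_k$ to Spitzer's integral when $k$ is large. So eventually $|W_k|\ge\sqrt{V_k}\,\rho_k^{1/4}$, and (6) follows.

Comparing (3) at two successive scales gives $|W_{k+1}-W_k|\le2\varepsilon_k+\varepsilon_{k+1}$. By (6), the directions $e_k=W_k/|W_k|$ satisfy $e_k\cdot e_{k+1}\ge1/2$ for large $k$. On the segment from $2^{-k}e_k$ to $2^{-k-1}e_{k+1}$ one then has, for large $k$,

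$$
h-h(y)\ge2^{-k}\big(|W_k|/4-\varepsilon_k\big)>0 .
$$

These segments form a path that starts at $y$ and afterwards stays strictly above $h(y)$.

Choose $r<1$ and $d$ such that, with positive probability, this path reaches distance $2r$ and $\max h-\min h<d$. Take a smooth $f\ge0$ with $f(y)=0$ and with $f=d$ at distances at least $r$ from $y$. On this event, for the relief $h+f$, the path joins $y$ to an island of area greater than $1/2$ at level $h(y)$. By (1), $S_\ell\ge c\ell^{-6}$, so $f$ minus its mean lies in the Cameron–Martin space. The laws of $h+f$ and $h$, taken modulo constants, are therefore equivalent.

Let $\Omega$ be the set of points $y$ such that $M(h(y))>1/2$ and $y$ belongs to the largest island at every level below $h(y)$. The last paragraph shows that $\mathbb P(y\in\Omega)>0$ for every $y$. Hence $\sigma(\Omega)>0$ with positive probability. Islands of area greater than $1/2$ are nested, so

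$$
M(t)-M(s)\ge\sigma\{y\in\Omega:\ t<h(y)\le s\}\qquad\text{if } t<s\text{ and }M(s)>1/2 .
$$

Since $\mathbb P(h(x)=h(y))=0$ for $x\ne y$, almost surely every level set has zero area. With positive probability, then, the measure $-dM$ dominates a nonzero measure without atoms, and $M$ is not pure jump. ∎

Theorem 1 has a counterpart for the gridded data used in [2]. Divide the sphere into polygonal cells of diameter at most $\eta$, adjacent when they share an edge. Give each cell the height of one of its points, and occupy the cells one at a time from the highest down. Let $\Delta_\eta(s)$ be the sum of those one-step increments of the largest cluster area that are smaller than $s$.

**Corollary.** *Under (1) and (2), almost surely $\lim_{s\to0}\limsup_{\eta\to0}\Delta_\eta(s)=0$. In particular, the largest one-step gap stays bounded away from zero as the grid is refined.*

*Proof.* Fix $0<\delta<\delta'$. The steps after which the largest area is at most $\delta'$ contribute at most $\delta'$ in total. At most $1/\delta$ steps join two clusters that both have area at least $\delta$, and these contribute at most $s/\delta$. In any other step, the increment is at most the area of the cells whose cluster area passes in that step from below $\delta$ to above $\delta'$. Here an unoccupied cell has cluster area zero. Each cell makes such a passage at most once.

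Let $y$ be moated. Choose $\epsilon>0$ and a circle around $y$, enclosing area less than $\delta'$, on which $h<h(y)-3\epsilon$. Choose a disc around $y$, of area $w(y)>0$, on which $h>h(y)-\epsilon$. For small $\eta$, the grid cluster of $y$ at level $h(y)-2\epsilon$ has area between $w(y)$ and $\delta'$. Its cell therefore makes no such passage if $w(y)\ge\delta$. By Fatou's lemma,

$$
\limsup_{\eta\to0}\Delta_\eta(s)\le\delta'+s/\delta+\sigma\{w<\delta\}.
$$

Let $s$, $\delta$ and $\delta'$ tend to zero in this order. The last assertion follows because all the increments add up to 1. ∎

For comparison, I now turn to the roughest and the smoothest fBm planets. In both limits the random staircase becomes a deterministic continuous curve.

**Theorem 2.** *For the fBm planet, in probability,*

$$
\sup_t\big|M(t)-\max(2p(t)-1,0)\big|\to0\quad\text{as }H\to0,
$$

$$
\sup_t|M(t)-p(t)|\to0\quad\text{as }H\to1 .
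$$

Since $p$ is continuous, the largest jump tends to zero in both limits. The rough limit has threshold $p_c=1/2$ and order parameter exponent $\beta=1$. By the symmetry $h\to-h$, its land and ocean thresholds coincide where land and sea have equal areas. This is the coincidence reported for the Moon in [1], although I do not claim that the Moon is close to the limit.

The smooth limit is quickly proved. As $H\to1$, the covariances converge and Kolmogorov's criterion gives tightness. So $h$ converges in law, in the uniform norm, to a random nonzero linear function $f$. For $f$ the land is a single cap, and $M_f=p_f$ is continuous. If $\sup|h-f|\le\epsilon$, then both $M(t)$ and $p(t)$ lie between $p_f(t+\epsilon)$ and $p_f(t-\epsilon)$. The second assertion follows.

For the rough limit, let $H\le1/2$. From now on, constants do not depend on $H$. Let $X$ be the stationary centered Gaussian field on the plane with covariance

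$$
K(z)=2H\int_0^1r^{2H-1}e^{-|z|^2/r^2}\,dr,\qquad K(0)=1 .
$$

The function $K$ is positive and decreases with $|z|$. Splitting the integral at $r=|z|$, and using $e^{-x}\le1/x$ below that point, gives

$$
K(z)\le H+2H\ln(1/|z|)\qquad\text{for }0<|z|\le1 . \tag{7}
$$

Realize $X$ as a sum of independent fields, one for each dyadic interval of $r$. With $r_k=2^{-k}$, write $X=X_k^{\rm lo}+X_k^{\rm hi}$ for the contributions of $r>r_k$ and $r<r_k$. Then $X_k^{\rm hi}(r_k\,\cdot)$ has the law of $r_k^HX$.

Direct integration bounds the mean square increments over a distance $d$ by $4H(d/r_k)^2$ for $X_k^{\rm lo}$, and by $4d^{2H}$ for $X$. For $\delta>0$ and $R\ge1$, Dudley's entropy bound and the Borell–TIS inequality [11] therefore give

$$
\mathbb P\Big(\sup_{|z-y|\le4r_k}|X_k^{\rm lo}(z)-X_k^{\rm lo}(y)|\ge\delta\Big)\le Ce^{-c\delta^2/H},\qquad \mathbb E\sup_{|z|\le R}|X|\le C_RH^{-1/2}. \tag{8}
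$$

The key estimate says that paths can avoid the deep pits of $X$ almost completely. Its proof adapts the superconcentration method [12], which was applied to Gaussian percolation thresholds in [13].

**Lemma 3.** *Fix a closed annulus. Let $T$ be the supremum of $\min_\Gamma X$, taken either over loops $\Gamma$ in the annulus that surround its center, or over paths $\Gamma$ in it that join its two boundary circles. Then, for all $\delta>0$,*

$$
\mathbb P(T\le-\delta)\le C\exp(-c\,\delta H^{-1/4}),
$$

*with constants depending only on the annulus.*

*Proof.* I first show that $\mathbb P(T\ge0)\ge c$, using two known results. Gaussian vectors with nonnegative covariances are positively associated [14]. Also, for each aspect ratio there is an increasing homeomorphism $\psi$ of $[0,1]$ with the following property [15]. In every positively associated bond percolation invariant under the symmetries of $\mathbb Z^2$, a rectangle of that aspect ratio is crossed the long way with probability at least $\psi$ of the probability that it is crossed the short way.

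Fix $\epsilon>0$. A square is crossed either horizontally in $\{X>-\epsilon/2\}$ or vertically in $\{X<\epsilon/2\}$. By symmetry, the first event has probability at least $1/2$. On a square lattice, declare an edge open if $X>-\epsilon$ along all of it. This percolation is invariant and positively associated. By continuity of $X$, it crosses the square with probability at least $1/4$ once the mesh is fine enough.

Hence any fixed rectangle is crossed the long way in $\{X>-\epsilon\}$ with probability bounded below independently of $H$ and $\epsilon$. Finitely many such crossings form the required loop or path. Positive association gives $\mathbb P(T>-\epsilon)\ge c$, and one can let $\epsilon\to0$.

Next I show that, for bounded $f$ with bounded continuous derivative,

$$
\operatorname{Var}f(T)\le C\sqrt H\;\mathbb Ef'(T)^2. \tag{9}
$$

Divide the annulus into $J=\lceil\exp(H^{-1/2})\rceil$ equal half-open sectors. By uniform continuity, it suffices to prove (9) when $T$ is defined by paths on an arbitrarily fine polar grid invariant under rotation by $2\pi/J$. Then $T=X(z_*)$ for an almost surely unique vertex $z_*$, and $\partial T/\partial X(z)=\mathbf 1_{\{z=z_*\}}$. By symmetry, $z_*$ lies in each sector with probability $1/J$.

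Let $X^\tau=\tau X+\sqrt{1-\tau^2}\,X'$, where $X'$ is an independent copy of $X$, and let $T^\tau$ and $z_*^\tau$ refer to $X^\tau$. The Gaussian covariance identity [12] reads

$$
\operatorname{Var}f(T)=\int_0^1\mathbb E\big[f'(T)f'(T^\tau)K(z_*-z_*^\tau)\big]\,d\tau .
$$

If the sectors of $z_*$ and $z_*^\tau$ are neither equal nor adjacent, the two points are at least $c/J$ apart. By (7) and the Cauchy–Schwarz inequality, this case contributes at most $CH\ln J\;\mathbb Ef'(T)^2$.

For the remaining case, use $K\le1$ and put $g_i=|f'(T)|\,\mathbf 1\{z_*\in\text{sector }i\}$. Gaussian hypercontractivity [12] and Hölder's inequality give, respectively,

$$
\mathbb E[g_i(X)g_j(X^\tau)]\le\|g_i\|_{L^{1+\tau}}\|g_j\|_{L^{1+\tau}},\qquad \|g_i\|_{L^{1+\tau}}^2\le J^{-(1-\tau)/2}\,\mathbb Eg_i^2 .
$$

Summing over equal or adjacent sectors and integrating over $\tau$ yields at most $(6/\ln J)\,\mathbb Ef'(T)^2$. Since $\ln J\asymp H^{-1/2}$, this proves (9).

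A Poincaré inequality with constant $\kappa$ implies $\mathbb P(|T-\mathbb ET|\ge\delta)\le Ce^{-c\delta/\sqrt\kappa}$ [16]. Here $\kappa=C\sqrt H$. Together with $\mathbb P(T\ge0)\ge c$, this forces $\mathbb ET\ge-CH^{1/4}$, and the lemma follows. ∎

*Proof of Theorem 2 as $H\to0$.* I first transfer the planet to the plane. Rescaling the heights, or adding a random constant to them, does not affect the statement.

Let $B$ be the fBm on $\mathbb R^3$ with $B(0)=0$ and mean square increments $2\Gamma(1-H)|x-y|^{2H}$. A comparison of covariances shows that $|x|^{2H}B(x/|x|^2)$ has the same law as $B$. The inversion $x\mapsto x/|x|^2$ sends a unit sphere through the origin to a plane at distance $1/2$ from the origin. In the coordinate $z$ on that plane, one may therefore take

$$
h=\big(\tfrac14+|z|^2\big)^{-H}B(z). \tag{10}
$$

I keep the name $\sigma$ for the image of the area measure on the plane. Since

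$$
4H\int_0^\infty r^{2H-1}\big(1-e^{-d^2/r^2}\big)\,dr=2\Gamma(1-H)\,d^{2H},
$$

the restriction of $B$ to the plane can be realized as $\zeta+X+Y$. Here $\zeta$ is a random constant with bounded second moment. The field $Y$ is the contribution of $r>1$, with $Y(0)=0$, and its mean square increments are at most $4Hd^2$. On a fixed disc, $Y$ is thus of order $\sqrt H$, while the prefactor in (10) is $1+O(H)$. By (8), for every fixed $R\ge1$,

$$
\sup_{|z|\le11R}|h-\zeta-X|\to0\quad\text{in probability}. \tag{11}
$$

Put $n=\lceil H^{-2}\rceil$ and $\xi_k(y)=X_k^{\rm lo}(y)$, so that $\xi_0=0$. Define

$$
\mu(y)=\min_{0\le k\le n}\xi_k(y),\qquad \mu'(y)=\min_{H^{-1/2}\le k\le n}\xi_k(y).
$$

The sequence $\xi_k(y)$ is distributed as a standard Brownian motion at the times $1-2^{-2Hk}$. These times become dense in $[0,1]$, even when restricted to $H^{-1/2}\le k\le n$. For fixed $y\ne y'$, all cross-covariances of the two sequences lie between 0 and $K(y-y')$, which tends to zero by (7). The two walks therefore converge to independent Brownian motions.

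By the reflection principle, a Brownian motion stays above $t$ throughout $[0,1]$ with probability

$$
Q(t)=\max\big(1-2\Phi(t),0\big),
$$

where $\Phi$ is the standard normal distribution function. Let $D$ be the disc $|z|\le R$. Computing first and second moments gives, in probability,

$$
\sigma\{y\in D:\mu(y)>t\}\to\sigma(D)\,Q(t), \tag{12}
$$

and the same holds for $\mu'$. The same moment computation for $X(y)$, followed by (11) and $R\to\infty$, gives $p(\zeta+t)\to1-\Phi(t)$.

It remains to relate these minima to connectivity. Fix $\delta>0$, and write $\mathcal A_y(r,r')$ for the annulus with center $y$ and radii $r,r'$. Call $y\in D$ *good* if all of the following hold.

1. For $0\le k\le n$, one has $|X_k^{\rm lo}-\xi_k(y)|<\delta$ within distance $4r_k$ of $y$.
2. For $0\le k\le n$, the annulus $\mathcal A_y(r_k,2r_k)$ contains a loop around $y$ on which $X_k^{\rm hi}>-\delta$, and one on which $X_k^{\rm hi}<\delta$. Moreover, $\mathcal A_y(r_k,4r_k)$ is crossed by a path on which $X_k^{\rm hi}>-\delta$.
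3. One has $|X_n^{\rm hi}|<\delta$ within distance $4r_n$ of $y$.
4. The annulus $\mathcal A_y(1,10R)$ is crossed by a path on which $X>-\delta$.

By scaling, symmetry, (8) and Lemma 3, a given point fails to be good with probability at most

$$
Cn\big(e^{-c\delta^2/H}+e^{-c\delta H^{-1/4}}\big)+C\delta^{-1}2^{-1/H}H^{-1/2},
$$

where the constants may depend on $R$. This tends to zero, so the area of the bad points of $D$ tends to zero in probability. With probability tending to one, the error in (11) is below $\delta$, and $\mathcal A_0(3R,4R)$ contains a loop $\Gamma_0$ around the origin on which $X>-\delta$.

Let $y$ be good. For $k\ge1$, the crossing at scale $k$ in condition 2 meets the first loops at scales $k$ and $k-1$. The innermost loop lies in the disc of condition 3. The path of condition 4 meets both the outermost loop and $\Gamma_0$. Thus $y$ is joined to $\Gamma_0$ within $\{X>\mu(y)-2\delta\}$, and this set contains $\Gamma_0$ because $\mu\le0$. All good points with $\mu>t+3\delta$ therefore belong to a single island at level $\zeta+t$.

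Conversely, let $y$ be good with $\mu'(y)\le t-3\delta$. At the scale that attains this minimum, the second loop in condition 2 is submerged at level $\zeta+t$. Any island containing $y$ then lies within distance $2^{1-H^{-1/2}}$ of $y$. So the largest island either has vanishing area or avoids all such points.

Combining these two observations with (12) gives

$$
\sigma(D)Q(t+3\delta)-o(1)\le M(\zeta+t)\le\sigma(D)Q(t-3\delta)+1-\sigma(D)+o(1),
$$

where the errors vanish in probability. Letting $\delta\to0$ and $R\to\infty$ shows that $M(\zeta+t)\to Q(t)$.

Both $M$ and $p$ are monotone, and their limits run continuously from 1 to 0. Both convergences are therefore uniform in $t$. Since $2(1-\Phi)-1=1-2\Phi$, the theorem follows. ∎

Identity (10), which is valid for all $0<H<1$, also covers the planar fBm model considered in [2]. The moats constructed above have depth at least $cr^H$ at radius $r$, whereas multiplication by a smooth positive factor introduces an additive error of only $O(r)$. Almost every point of a planar fBm is therefore moated, and Lemma 1 and the Corollary hold on a square with the same proofs.

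In summary, the largest continent of a rough Gaussian planet grows only by absorbing islands of positive area, and it does so in every interval of sea levels. Among regular spectra, condition (2) marks the exact boundary of this behavior. Repeated jumps like those seen on the Moon are therefore the rule in this model, and the mere presence of a jump cannot single out a level. What distinguishes the Earth's present sea level is the size of the jumps near it, an empirical fact that these theorems do not explain. Within the fBm family, a continuous order parameter is recovered only at the two ends of the roughness range, and at the rough end it is exactly $\max(2p-1,0)$.

---

[1] A. A. Saberi, Phys. Rev. Lett. **110**, 178501 (2013).

[2] J. Fan, J. Meng, and A. A. Saberi, Phys. Rev. E **99**, 022304 (2019); arXiv:1809.00256.

[3] B. B. Mandelbrot, Proc. Natl. Acad. Sci. USA **72**, 3825 (1975).

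[4] J. Schmittbuhl, J.-P. Vilotte, and S. Roux, J. Phys. A **26**, 6115 (1993); C. Du, C. Satik, and Y. C. Yortsos, AIChE J. **42**, 2392 (1996).

[5] A. A. Saberi, Astrophys. J. Lett. **896**, L25 (2020); arXiv:2006.02164.

[6] Z. Olami and R. Zeitak, Phys. Rev. Lett. **76**, 247 (1996).

[7] J. Nagler, T. Tiessen, and H. W. Gutch, Phys. Rev. X **2**, 031009 (2012).

[8] X. Cao and R. Santachiara, Phys. Rev. Lett. **126**, 120601 (2021); arXiv:2012.09570.

[9] T. Lupu and W. Werner, Probab. Theory Relat. Fields **171**, 775 (2018).

[10] F. Spitzer, Trans. Am. Math. Soc. **87**, 187 (1958).

[11] R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007), Chaps. 1 and 2.

[12] S. Chatterjee, *Superconcentration and Related Topics* (Springer, 2014); for exponential tails, see also K. Tanguy, Stat. Probab. Lett. **106**, 239 (2015).

[13] A. Rivera, arXiv:1905.13317; S. Muirhead, A. Rivera, and H. Vanneuville, with an appendix by L. Köhler-Schindler, arXiv:2010.11770.

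[14] L. D. Pitt, Ann. Probab. **10**, 496 (1982).

[15] L. Köhler-Schindler and V. Tassion, Duke Math. J. **172**, 809 (2023), Theorem 1; arXiv:2011.04618.

[16] M. Ledoux, *The Concentration of Measure Phenomenon* (American Mathematical Society, 2001), Sec. 3.1.
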